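\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\Cc}{\bm{C}}
\newcommand{\T}{\bm{T}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ConK}{\mathsf{Con}_{\mathsf{K}}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\rA}{{\upharpoonright}_A}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title{Short proofs for the weak epimorphism surjectivity property}
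\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak ES property asks that epimorphisms between finitely generated algebras be onto. Carai, Kurtzhals, and Moraschini characterized the quasivarieties with this property, obtained sharper tests for it in the presence of a near unanimity term or of permuting congruences, and showed that it often forces arithmeticity. Simpler proofs of all four theorems are given, with the original hypotheses and conclusions. Only textbook facts are assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a quasivariety. A homomorphism $f \colon \A \to \B$ between members of $\K$ is a \emph{$\K$-epimorphism} if homomorphisms from $\B$ into members of $\K$ are determined by their values on $f[A]$. If every such $f$ with $\A$ and $\B$ finitely generated is onto, $\K$ has the \emph{weak epimorphism surjectivity property}, or \emph{weak ES property}. In algebraic logic this corresponds to the finite Beth property \cite{BH}.

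Carai, Kurtzhals, and Moraschini \cite{CKM} characterized the weak ES property by means of what they call full subalgebras (Theorem \ref{thm:char} below). They also located its failures. If $\K$ has an $n$-ary near unanimity term, it is enough to inspect subdirect products of $n-1$ relatively finitely subdirectly irreducible algebras (Theorem \ref{thm:nu}). If $\K$ is a congruence permutable variety, one factor is enough (Theorem \ref{thm:cp}). Finally, they derived arithmeticity from the weak ES property for a large family of congruence distributive quasivarieties (Theorem \ref{thm:arith}). The two reduction theorems have precursors in Campercholi's work on arbitrary epimorphisms \cite{Cam}. For related accounts and later developments, see \cite{Kur,CKM2}.

The purpose of this note is to simplify the proofs of these four results. The arguments of \cite{CKM}, which are the simplest earlier ones known to us, are changed in three ways.

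First, we extend homomorphisms from a full subalgebra, where \cite{CKM} extends congruences. This takes only an isomorphism theorem (Lemma \ref{lem:ext}), and both Theorem \ref{thm:char} and Theorem \ref{thm:cp} then follow in a few lines. The construction of a retraction in \cite[Prop.\ 3.10]{CKM} is no longer needed, and neither are the three results on extensions and joins of congruences in \cite[5.5--5.7]{CKM}.

Second, in the near unanimity case we count congruences that meet \emph{pairwise} in the identity. Given a largest family of this kind, the subdirect factors can be chosen independently of one another. This removes the notion of an $n$-irreducible congruence and the simultaneous maximization over irredundant tuples in \cite[Prop.\ 4.5]{CKM}.

Third, arithmeticity is obtained by writing down one epimorphism. The proof uses neither full subalgebras nor any of the other three theorems.

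We retain from \cite{CKM} the definition of a full subalgebra and the way of producing one by a quotient. That step is proved again here, together with the finiteness argument that \cite{CKM} imports from \cite{MRW}, so no result of either paper is assumed. Other borrowed ideas are credited where they occur.

\section{Quasivarieties and their congruences}

The material in this section is standard; see \cite{BS,Gor}. A \emph{quasivariety} is a class of similar algebras defined by quasiequations, and a \emph{variety} is one defined by equations. Throughout, $\K$ is a quasivariety and $\mathbb{V}(\K)$ is the variety it generates. We write $\A \leq \B$ for the subalgebra relation, $\Sg(X)$ for the subuniverse generated by $X$, and $\theta\rA$ for $\theta \cap A^2$.

A \emph{$\K$-congruence} of $\B \in \K$ is a congruence $\theta$ with $\B/\theta \in \K$ or, equivalently, the kernel of a homomorphism from $\B$ into a member of $\K$. The $\K$-congruences are closed under intersections, so they form a complete lattice $\ConK(\B)$, whose least element is the identity relation $\id_B$. The $\K$-congruences of $\B/\theta$ correspond to those of $\B$ that contain $\theta$. Since $\ConK(\B)$ is also closed under unions of nonempty chains, Zorn's Lemma gives the following.

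\begin{Proposition}\label{prop:zorn}
If $\B \in \K$ and $R \subseteq B^2 - \id_B$, then there is a maximal $\K$-congruence of $\B$ among those disjoint from $R$.
\end{Proposition}

An algebra $\B \in \K$ is \emph{relatively subdirectly irreducible} (RSI) if $\id_B$ is completely meet irreducible in $\ConK(\B)$, and \emph{relatively finitely subdirectly irreducible} (RFSI) if $\id_B$ is meet irreducible there. The top element does not count as meet irreducible. Thus RSI algebras are RFSI, and a quotient $\B/\theta \in \K$ is RFSI exactly when $\theta$ is meet irreducible in $\ConK(\B)$. For varieties, one writes FSI in place of RFSI. If $\theta_1 \cap \dots \cap \theta_m = \id_B$, then $\B$ is, up to isomorphism, a subdirect product of $\B/\theta_1, \dots, \B/\theta_m$.

A subalgebra $\A$ of $\B \in \K$ is \emph{epic} if its inclusion into $\B$ is a $\K$-epimorphism. Every member of $\K$ embeds into a product of RSI algebras \cite[Thm.\ 3.1.1]{Gor}. Composing with a suitable projection, we obtain:

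\begin{Proposition}\label{prop:rsi}
A subalgebra $\A$ of $\B \in \K$ fails to be epic iff two distinct homomorphisms from $\B$ into some RSI member of $\K$ agree on $A$.
\end{Proposition}

\section{The weak ES property}

\begin{Definition}[{\cite[Def.\ 3.4]{CKM}}]
A subalgebra $\A$ of $\B \in \K$ is \emph{full} if $B = \Sg(A \cup \{b\})$ for some $b \in B - A$, and $A$ meets every class of every nonidentity $\K$-congruence of $\B$. It is \emph{fully epic} if it is full and epic.
\end{Definition}

In this section we prove the general characterization.

\begin{Theorem}[{\cite[Thm.\ 3.5]{CKM}}]\label{thm:char}
The weak ES property holds in a quasivariety $\K$ iff each full subalgebra $\A$ of each finitely generated $\B \in \K$ satisfies at least one of the following:
\begin{enumerate}[\normalfont (i)]
\item $\theta\rA = \phi\rA$ for some distinct $\theta, \phi \in \ConK(\B)$;
\item two distinct embeddings of $\B$ into some RSI member of $\K$ agree on $A$.
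\end{enumerate}
Whenever \textup{(i)} holds, it holds with $\theta = \id_B$.
\end{Theorem}

We begin with the reduction to fully epic subalgebras \cite[Cor.\ 3.8]{CKM}. The first half of its proof is a direct form of the compactness argument behind \cite[Sec.\ 5]{MRW} (see also \cite{Bac}). The second half follows \cite[Props.\ 3.2 and 3.7]{CKM}.

\begin{Proposition}\label{prop:red}
The weak ES property holds in $\K$ iff no finitely generated member of $\K$ has a fully epic subalgebra.
\end{Proposition}

\begin{proof}
Assume the weak ES property, and let $\A$ be epic in an algebra $\B \in \K$ with a finite generating set $G$. Introduce constants $c'$ and $c''$ for every $c \in B$. Let $\Sigma$ consist of the axioms of $\K$ and the equations saying that $c \mapsto c'$ and $c \mapsto c''$ are homomorphisms. Since $\A$ is epic,
\[
\Sigma \cup \{ a' \approx a'' : a \in A \} \vDash \bigwedge_{c \in G} c' \approx c''.
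\]
By compactness, this remains true with $A$ replaced by a finite nonempty subset $F$. So $F$ generates an epic subalgebra of $\B$, and the weak ES property gives $B = \Sg(F) \subseteq A$. In particular, $\A$ is not full.

If the weak ES property fails, the image of a witnessing epimorphism is a proper epic subalgebra $\A$ of a finitely generated $\B \in \K$. Adjoin the generators of $\B$ to $\A$ one at a time, stopping just before $\B$ is reached. In this way we may assume that $B = \Sg(A \cup \{b\})$ with $b \notin A$. Take a $\K$-congruence $\theta$ maximal among those disjoint from $A \times \{b\}$, and let $q \colon \B \to \B/\theta$ be the quotient map. Then $q[\A]$ is epic in the finitely generated algebra $\B/\theta$, omits $q(b)$, and generates $\B/\theta$ together with $q(b)$. Let $\phi$ be a nonidentity $\K$-congruence of $\B/\theta$. The union of the $\phi$-classes that meet $q[A]$ is a subuniverse. It contains $q(b)$ by the maximality of $\theta$, so it is all of $B/\theta$. Hence $q[\A]$ is fully epic.
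\end{proof}

The next lemma describes how homomorphisms extend from a full subalgebra.

\begin{Lemma}\label{lem:ext}
Let $\B, \Cc \in \K$ and let $\A \leq \B$ be full.
\begin{enumerate}[\normalfont (a)]
\item If $\id_B \neq \phi \in \ConK(\B)$, then every homomorphism $f \colon \A \to \Cc$ with $\phi\rA \subseteq \Ker(f)$ extends to a homomorphism $g \colon \B \to \Cc$ with $\phi \subseteq \Ker(g)$.
\item If distinct homomorphisms $g, h \colon \B \to \Cc$ agree on $A$, then $\Ker(g) \cap \Ker(h) = \id_B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By fullness, the natural embedding $\A/(\phi\rA) \to \B/\phi$ is onto. Let $g$ be the composite $\B \to \B/\phi \cong \A/(\phi\rA) \to \Cc$, where the last map is induced by $f$.

(b) Otherwise, $\Ker(g) \cap \Ker(h)$ relates each $b \in B$ to some $a \in A$. Then $g(b) = g(a) = h(a) = h(b)$, whence $g = h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
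By Proposition \ref{prop:red}, the equivalence will follow once we show that a full subalgebra $\A \leq \B$ fails to be epic iff (i) or (ii) holds.

If $\A$ is not epic, take $g \neq h$ as in Proposition \ref{prop:rsi}. If their kernels differ, these kernels witness (i). If they coincide, both are $\id_B$ by Lemma \ref{lem:ext}(b), and (ii) holds.

Conversely, (ii) plainly prevents $\A$ from being epic. Suppose that $\theta$ and $\phi$ witness (i), say with $\phi \nsubseteq \theta$, and let $h \colon \B \to \B/\theta$ be the quotient map. Lemma \ref{lem:ext}(a) extends $h\rA$ to some $g \colon \B \to \B/\theta$ with $\phi \subseteq \Ker(g)$. Since $\phi \nsubseteq \Ker(h)$, we have $g \neq h$, so $\A$ is not epic. Moreover, Lemma \ref{lem:ext}(b) gives $\phi \cap \theta = \id_B$. Thus $\phi\rA = (\phi \cap \theta)\rA = \id_A$, and the pair $\id_B, \phi$ also witnesses (i).
\end{proof}

\section{Near unanimity terms}

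A \emph{near unanimity term} for $\K$ is a term $t(x_1, \dots, x_n)$, with $n \geq 3$, such that $\K$ satisfies $t(x, \dots, x, y, x, \dots, x) \approx x$ for each position of $y$. The result to be proved is the following.

\begin{Theorem}[{\cite[Thm.\ 4.3]{CKM}}]\label{thm:nu}
Suppose that the quasivariety $\K$ has an $n$-ary near unanimity term. The weak ES property holds in $\K$ iff no finitely generated subdirect product of $n-1$ RFSI members of $\K$ has a fully epic subalgebra.
\end{Theorem}

Call a family of nonidentity $\K$-congruences of $\B$ \emph{orthogonal} if any two of its members intersect in $\id_B$. We bound the size of such families by an induction in the style of Baker and Pixley \cite{BP}.

\begin{Lemma}\label{lem:bound}
If $\K$ has an $n$-ary near unanimity term $t$ and $\B \in \K$ has a full subalgebra $\A$, then $\B$ has no orthogonal family of size $n$.
\end{Lemma}

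\begin{proof}
Suppose that $\phi_1, \dots, \phi_n$ is orthogonal. Fix $b \in B - A$ and choose $a_i \in A$ with $\langle a_i, b \rangle \in \phi_i$. We claim that
\[
t^{\B}(c_1, \dots, c_n) = b \quad \text{whenever } c_i \in \{a_i, b\} \text{ for all } i.
\]
We use induction on the number of arguments different from $b$. If there is at most one, the claim holds by near unanimity. Otherwise, let $i \neq j$ be the positions of two of them. By the inductive hypothesis, replacing either $c_i$ or $c_j$ with $b$ makes the value $b$. Hence $t^{\B}(c_1, \dots, c_n)$ is related to $b$ by $\phi_i \cap \phi_j = \id_B$, which proves the claim. But then $b = t^{\B}(a_1, \dots, a_n) \in A$, a contradiction.
\end{proof}

It remains to pass to maximal complements, a device familiar from the theory of Goldie dimension (see, e.g., \cite{GP}). Because orthogonality is a condition on pairs, no modularity is required.

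\begin{proof}[Proof of Theorem \ref{thm:nu}]
By Proposition \ref{prop:red}, it suffices to show that every $\B \in \K$ with a full subalgebra is a subdirect product of $n-1$ RFSI algebras. As $\B$ is nontrivial, Lemma \ref{lem:bound} provides an orthogonal family $\phi_1, \dots, \phi_m$ of largest size, with $1 \leq m \leq n-1$. For each $i$, use Proposition \ref{prop:zorn} to choose a $\K$-congruence $\theta_i$ maximal subject to
\[
\theta_i \cap \phi_i = \id_B.
\]
Then $\theta_1 \cap \dots \cap \theta_m = \id_B$, since otherwise this intersection could be added to the family.

Each $\theta_i$ is meet irreducible. Indeed, $\theta_i \neq B^2$ because $\phi_i \neq \id_B$. If $\theta_i = \alpha \cap \beta$ for strictly larger $\K$-congruences $\alpha$ and $\beta$, then $\alpha \cap \phi_i$ and $\beta \cap \phi_i$ differ from $\id_B$ by the maximality of $\theta_i$, and they intersect in $\id_B$. Substituting these two for $\phi_i$ would give an orthogonal family of size $m+1$.

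So $\B$ is a subdirect product of the RFSI algebras $\B/\theta_1, \dots, \B/\theta_m$. Repeating $\theta_m$ if necessary, we obtain exactly $n-1$ factors.
\end{proof}

\section{Varieties with permuting congruences}

A variety is \emph{congruence permutable} if $\theta \circ \phi = \phi \circ \theta$ for all congruences $\theta, \phi$ of each of its members. In that case $\theta \circ \phi$ is a congruence containing $\theta$ and $\phi$ \cite[Thm.\ II.5.9]{BS}.

\begin{Theorem}[{\cite[Thm.\ 5.3]{CKM}}]\label{thm:cp}
The weak ES property holds in a congruence permutable variety $\K$ iff no finitely generated FSI member of $\K$ has a fully epic subalgebra.
\end{Theorem}

The idea is to test epicity on a single pair of maps. Their target is the common quotient that appears in Fleischer's description of subdirect products \cite{Fle}. The concluding choice of the element $a$ is as in \cite[Prop.\ 5.4]{CKM}.

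\begin{proof}
By Proposition \ref{prop:red}, it suffices to show that every $\B \in \K$ with a fully epic subalgebra $\A$ is FSI. Since $\B$ is nontrivial, we need only check that $\phi_1 \cap \phi_2 \neq \id_B$ for all nonidentity congruences $\phi_1, \phi_2$ of $\B$.

Put $\psi \coloneqq (\phi_1\rA) \circ (\phi_2\rA)$. This is a congruence of $\A$, and $\A/\psi \in \K$. For $i = 1, 2$, Lemma \ref{lem:ext}(a) extends the quotient map $\A \to \A/\psi$ to some $g_i \colon \B \to \A/\psi$ with $\phi_i \subseteq \Ker(g_i)$. As $\A$ is epic, $g_1 = g_2$. Fix $b \in B - A$ and choose $a_i \in A$ with $\langle a_i, b \rangle \in \phi_i$. Then
\[
a_1/\psi = g_1(b) = g_2(b) = a_2/\psi.
\]
So there is $a \in A$ with $\langle a_1, a \rangle \in \phi_1$ and $\langle a, a_2 \rangle \in \phi_2$. It follows that $\langle a, b \rangle \in \phi_1 \cap \phi_2$, while $a \neq b$.
\end{proof}

\section{Arithmeticity from a single epimorphism}

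A quasivariety $\K$ is \emph{congruence distributive} if all the lattices $\ConK(\B)$ with $\B \in \K$ are distributive. A variety is \emph{arithmetical} if it is congruence distributive and congruence permutable. By Pixley's theorem \cite[Thm.\ II.12.5]{BS}, this happens iff it satisfies
\begin{equation}\label{eq:pixley}
t(x,y,x) \approx t(x,y,y) \approx t(y,y,x) \approx x
\end{equation}
for some term $t$.

\begin{Theorem}[{\cite[Thm.\ 6.1]{CKM}}]\label{thm:arith}
Suppose that the quasivariety $\K$ is congruence distributive and has the weak ES property, and that nontrivial subalgebras of its RFSI members are RFSI. Then $\mathbb{V}(\K)$ is arithmetical.
\end{Theorem}

We use the same four triples as \cite{CKM}, but show directly that they define an epimorphism: in every RSI algebra, the image of the fourth is the ternary discriminator of the images of the other three. For earlier work on implicit definitions of discriminators, see Campercholi and Vaggione \cite{CV}.

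\begin{proof}
Let $\T$ be the free algebra of $\K$ on $x, y$, and let $u, v, w, b \in T^3$ be the columns of the array
\[
\begin{array}{ccc|c}
u & v & w & b \\ \hline
x & y & x & x \\
x & y & y & x \\
y & y & x & x
\end{array}
\]
Let $\A \leq \B \leq \T^3$ be given by $A \coloneqq \Sg(\{u,v,w\})$ and $B \coloneqq \Sg(\{u,v,w,b\})$. The kernels $\pi_1, \pi_2, \pi_3$ of the projections $\B \to \T$ are $\K$-congruences with intersection $\id_B$.

Consider a homomorphism $g$ from $\B$ into an RSI member of $\K$, with kernel $\theta$. Its image is trivial or RFSI, so $\theta$ is $B^2$ or meet irreducible. Distributivity of $\ConK(\B)$ gives
\[
\theta = (\theta \vee \pi_1) \cap (\theta \vee \pi_2) \cap (\theta \vee \pi_3),
\]
and in either case $\pi_i \subseteq \theta$ for some $i$. Thus $g$ identifies any two columns that agree in row $i$. Whichever row this is, we get
\[
g(b) = \begin{cases} g(w) & \text{if } g(u) = g(v),\\ g(u) & \text{otherwise.} \end{cases}
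\]
Hence $g$ is determined by $g\rA$, and $\A \leq \B$ is epic by Proposition \ref{prop:rsi}.

Both algebras are finitely generated, so $A = B$ by the weak ES property. Therefore $b = t^{\B}(u,v,w)$ for some term $t$. Read row by row, this says that the free generators of $\T$ satisfy \eqref{eq:pixley}. Consequently, \eqref{eq:pixley} holds in $\K$, and so in $\mathbb{V}(\K)$.
\end{proof}

\end{document}
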